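\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\of}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\van}{van}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{aim*}{Aim of this paper}

\title[A Noether inequality for FK3]{A Noether inequality for Fano varieties, K3 structures and IHS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be a smooth Fano variety of dimension $2t+1$ with $-K_Y=tL$ and $L$ very ample. We prove that the Euler number of a smooth $X\in|L|$ is at least $24+(1-\frac1t)e(Y)$, with equality exactly when the vanishing cohomology of $X$ is of K3 type. This replaces the empirical criterion of Fatighenti and Mongardi with a necessary and sufficient one, and determines the rank of the K3 structure. We also show that a vanishing cohomology of K3 type always has an abelian motive, and we compare it with the motives of irreducible holomorphic symplectic manifolds.
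\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The cubic fourfold, the Gushel--Mukai fourfold and the Debarre--Voisin twentyfold all contain in their cohomology a Hodge structure resembling that of a K3 surface. They are the basic examples of \emph{Fano varieties of K3 type} (FK3), and each leads to locally complete families of irreducible holomorphic symplectic (IHS) manifolds. In all three cases the K3 structure has rank $22$, although the varieties have little else in common. We refer to \cite{Fa} for a survey. All three are hyperplane sections, and this is the setting we work in.

\begin{definition}
Let $Y$ be a smooth complex projective variety of dimension $2t+1\geq 3$, let $L$ be very ample and let $X\in|L|$ be smooth. The vanishing cohomology
\[V=H^{2t}_{\van}(X,\QQ)=\ker\big(H^{2t}(X,\QQ)\to H^{2t+2}(Y,\QQ)\big)\]
is \emph{of K3 type} if $\dim V^{t+1,t-1}=1$ and $V^{p,q}=0$ for $p>t+1$.
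\end{definition}

The \emph{level} of a Hodge structure is the largest $|p-q|$ with $h^{p,q}\neq0$, and a variety is \emph{central} if all its cohomology has level $0$. If $H^{2t}(Y)$ has level $0$, then $V$ is of K3 type exactly when the whole of $H^{2t}(X)$ is.

Fatighenti and Mongardi \cite{FM} found a long list of FK3 with the following rule: if $Y$ is Fano, $-K_Y=tL$ and $H^{2t+1}(Y)$ has level at most one, then $X$ should be of K3 type. They checked their examples one at a time, and left open how to make a theorem out of the rule. In its original form the rule is too optimistic, see Appendix A. The closest general result we know is due to Kuznetsov \cite{Ku}: if $D^b(Y)$ has a rectangular Lefschetz decomposition of length $t$ with respect to $L$, then $D^b(X)$ has a $2$-Calabi--Yau component. Such a decomposition has to be constructed separately for each $Y$. For homogeneous $Y$ one can instead argue with Bott's theorem, as in \cite{IM}.

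\begin{aim*}\leavevmode
\begin{enumerate}
\item Decide when the rule of \cite{FM} produces a K3 structure, with no assumption on the derived category or the twisted Hodge groups of $Y$;
\item Compute the rank of this K3 structure and relate it to IHS manifolds.
\end{enumerate}
\end{aim*}

\subsection{Results and Structure}
Our main result answers the first question in terms of two topological Euler numbers. For $t=1$ it reduces to Noether's formula $e=24$ for a K3 surface.

\begin{thm}\label{main}
Let $Y$ be a smooth Fano variety of dimension $2t+1$ with $-K_Y=tL$ and $L$ very ample. For every smooth $X\in|L|$ we have
\[ e(X)\ \geq\ 24+\frac{t-1}{t}\,e(Y). \]
Equality holds if and only if $H^{2t}_{\van}(X)$ is of K3 type.
\end{thm}

The difference between the two sides is governed by the degrees of the Hodge bundles of a Lefschetz pencil, and the inequality comes from the semistability of the associated Higgs bundle. The equality then accounts for the ranks observed in the examples.

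\begin{thm}\label{rank}
In the situation of Theorem \ref{main}, assume that $V$ is of K3 type, of rank $r$. Then $t$ divides $e(Y)$ and
\[ r=24+b_{2t}(Y)-b_{2t+1}(Y)-\frac{e(Y)}{t}. \]
If moreover $2\leq t\leq4$ and all the cohomology of $Y$ has level at most one, then
\[ r=23-\rho_Y+h^{1,2}(Y)+h^{t-1,t}(Y)-h^{t,t+1}(Y),\]
where $\rho_Y$ is the Picard rank. In particular $r=23-\rho_Y$ if $Y$ is central and $2\le t\le 4$.
\end{thm}

The last result needs no hypothesis on $K_Y$. We use Andr\'e's motives \cite{An1}. A motive is \emph{abelian} if it lies in the Tannakian category generated by abelian varieties. We write $T(X)\subset V$ for the smallest rational sub-Hodge structure whose complexification contains $V^{t+1,t-1}$.

\begin{thm}\label{ihs}
Let $X$ be any smooth hyperplane section whose vanishing cohomology $V$ is of K3 type.
\begin{enumerate}
\item The motive $V$ is abelian.
\item Assume that $T(X)$ has rank at most $21$, or that it has rank $22$ and Witt index at least $10$ over every $\QQ_p$. Then for infinitely many $n$ there is a projective IHS manifold $M$ of K3$^{[n]}$ type with $T(X)(t-1)\cong T(M)$ as motives, where $T(M)$ is the transcendental part of $H^2(M,\QQ)$.
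\end{enumerate}
\end{thm}

Thus in dimension at most $8$ every K3 structure obtained by the rule from a central $Y$ with $\rho_Y\geq2$ comes from an IHS manifold, see Corollary \ref{cor}. Three things are not proved here. We do not know whether $r=23-\rho_Y$ holds for all central $Y$ when $t\geq5$. We cannot remove the local condition in rank $22$. Finally, $M$ is obtained from its periods and not as a moduli space on $X$, and the isomorphism is given by a motivated cycle which we do not show to be algebraic.

Table \ref{table} lists the invariants in some known cases, labelled as in \cite{FM}. In each of them our formulas agree with the Hodge numbers computed directly.

\begin{table}[ht]
\centering
\begin{tabular}{llrrrrr}\toprule
$X$ & $Y$ & $t$ & $e(Y)$ & $b_{2t}-b_{2t+1}$ & $e(X)$ & $r$\\ \midrule
cubic & $\PP^5$ & 2 & 6 & 1 & 27 & 22\\
Gushel--Mukai & $\Gr(2,5)\cap H$ & 2 & 8 & 2 & 28 & 22\\
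S5 & $\mathrm{T}_1(2,9)$ & 3 & 0 & $-2$ & 24 & 22\\
S2 & $\OGr(3,8)$ & 4 & 32 & 5 & 48 & 21\\
S4 & $\mathrm{S}_2\Gr(3,8)$ & 4 & 32 & 6 & 48 & 22\\
M3 & $\Gr(2,5)\times Q_5$ & 5 & 60 & 9 & 72 & 21\\
M7 & $\Gr(2,6)\times\PP^5$ & 6 & 90 & 12 & 99 & 21\\
Debarre--Voisin & $\Gr(3,10)$ & 10 & 120 & 10 & 132 & 22\\ \bottomrule
\end{tabular}
\smallskip
\caption{Some FK3 and their invariants}\label{table}
\end{table}

In \textbf{Section 2} we prove Theorem \ref{main}. In \textbf{Section 3} we deduce Theorem \ref{rank}, and in \textbf{Section 4} we prove Theorem \ref{ihs}. \textbf{Appendix A} contains an example where the inequality is strict.

\section{The quest for a criterion}

\textbf{Notation for the paper.} For a smooth projective variety $B$ of dimension $d$ we put
\[\chi_p(B)=\sum_q(-1)^{p+q}h^{p,q}(B),\qquad \Phi_B(x)=\sum_p\chi_p(B)\,x^{p-d/2},\qquad S(B)=\sum_p\Big(p-\frac d2\Big)^2\chi_p(B).\]
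So $\Phi_B(x)=\Phi_B(x^{-1})$ and $\Phi_B(1)=e(B)$. We denote by $X_b$ the divisor corresponding to $b\in|L|$, and by $\Delta\subset|L|$ the locus of singular divisors. On $V$ we use the form $q(\alpha,\beta)=(-1)^{t+1}\int_X\alpha\cup\beta$. With this sign, vanishing cycles have square $-2$, and $q(\alpha,\bar\alpha)>0$ for $0\neq\alpha\in V^{t+1,t-1}$.

\subsection{What do we want to compute?}\label{setup}
Let $\ell\subset|L|$ be a Lefschetz pencil with base locus $Z$, and assume that it has a singular member. The groups $V$ form a polarised variation of Hodge structure $\VV$ on $\ell\smallsetminus\Delta$. We denote by $j$ the inclusion of this open set in $\ell$. By Picard--Lefschetz theory \cite[Chapter 3]{Vo}, the local monodromies are reflections and $\VV_\C$ is non-zero and irreducible. In particular $H^0(\ell,j_*\VV)=H^2(\ell,j_*\VV)=0$.

The product of the reflections is the identity, so their number is even. Let $\pi:C\to\ell$ be the double cover branched at $\ell\cap\Delta$, with involution $\iota$. Then $\pi^*\VV$ extends to a polarised variation of Hodge structure on the whole of $C$. Let $\widetilde F^p$ be its Hodge bundles and let
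\[\widetilde E=\bigoplus_p\widetilde E^p,\qquad \widetilde E^p=\widetilde F^p/\widetilde F^{p+1},\qquad\theta:\widetilde E^p\to\widetilde E^{p-1}\otimes K_C\]
be its Higgs bundle. At a ramification point $\iota$ acts as a reflection preserving the Hodge structure. Its $(-1)$-eigenline is rational, hence of type $(t,t)$. Therefore for $p>t$ we have $\widetilde F^p=\pi^*F^p$ and $\widetilde E^p=\pi^*E^p$, for vector bundles $F^p$ and $E^p$ on $\ell$. The number we want to compute is
\[\nu=\sum_{p>t}\deg F^p=\sum_{i\geq1}i\deg E^{t+i}.\]

We will use the following consequence of Simpson's theory \cite[\S1]{Si}. The Higgs bundle $\widetilde E$ has degree $0$, its $\theta$-invariant subsheaves have degree $\leq0$, and those of degree $0$ are the Higgs bundles of complex local subsystems. Since $\VV_\C$ is irreducible,
\begin{equation}\label{stable}
\text{a subsheaf of degree $0$ invariant under $\theta$ and $\iota$ is either $0$ or $\widetilde E$.}
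\end{equation}

In the situation of Theorem \ref{main} the pencil does have singular members. Indeed if $\Delta$ had codimension $1+k>1$, then by \cite[Theorem 2.3]{Ein} $Y$ would contain a line of anticanonical degree $(\dim Y+k+2)/2>t$, contradicting $-K_Y=tL$.

\subsection{Hodge-theoretic tools and tricks}
From now until the end of Section 3 we assume $-K_Y=tL$.

\subsubsection{A Chern class computation}
The next formula is a relative of the formula of \cite{BCOV} for the weighted determinant of the Hodge bundles. We derive it from the identity of Libgober and Wood \cite{LW}, valid for every smooth projective $B$ of dimension $d$:
\begin{equation}\label{lw}
S(B)=\frac{d}{12}\,e(B)+\frac16\,c_1(B)\,c_{d-1}(B).
\end{equation}

\begin{proposition}\label{noether}
We have $t\,e(X)-(t-1)\,e(Y)=24\nu$.
\end{proposition}

The proposition follows by equating the right hand sides in the next two lemmas.

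\begin{lemma}\label{chern}
$S(Y)-2S(X)+S(Z)=\frac1{12}\big((2t+1)e(Y)-2t\,e(X)+3e(Z)\big)$.
\end{lemma}
\begin{proof}
Put $y_0=L\,c_{2t}(Y)$, $y_1=L\,c_{2t-1}(X)$ and $y_2=L\,c_{2t-2}(Z)$. The normal sequences of $X\subset Y$ and $Z\subset X$ give
\begin{equation}\label{normal}
y_0=e(X)+y_1,\qquad y_1=e(Z)+y_2.
\end{equation}
By adjunction, the numbers $c_1c_{d-1}$ of $Y$, $X$, $Z$ are $ty_0$, $(t-1)y_1$, $(t-2)y_2$. By \eqref{normal},
\[ty_0-2(t-1)y_1+(t-2)y_2=t\,e(X)-(t-2)e(Z).\]
Hence by \eqref{lw} the left hand side of the statement equals
\[\frac{(2t+1)e(Y)-4t\,e(X)+(2t-1)e(Z)}{12}+\frac{t\,e(X)-(t-2)e(Z)}{6}.\qedhere\]
\end{proof}

\begin{lemma}\label{leray}
$S(Y)-2S(X)+S(Z)=\frac14\big(e(Y)+e(Z)\big)-4\nu$.
\end{lemma}
\begin{proof}
For $i\geq1$ let $r_i$ and $d_i$ be the rank and degree of $E^{t+i}$, and let $m=\sum i^2r_i$. By Zucker \cite{Zu}, $H^1(\ell,j_*\VV)$ carries a Hodge structure of weight $2t+1$, and the Leray spectral sequence of $\mathrm{Bl}_ZY\to\ell$ degenerates compatibly with Hodge structures. Set
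\[a_i=\dim\gr_F^{t+i}H^1(\ell,j_*\VV),\qquad A(x)=\sum_ia_ix^{i-1/2},\qquad v(x)=\sum_p\dim V^{p,2t-p}\,x^{p-t}.\]
Apart from the summand $j_*\VV$, the direct images of $\QQ$ on $\ell$ are constant. With the blow-up formula this gives
\begin{equation}\label{poly}
\Phi_Y+\Phi_Z=(x^{1/2}+x^{-1/2})(\Phi_X-v)-A.
\end{equation}

The cohomology of $j_*\VV$ is the $\iota$-invariant part of the cohomology of the variation on $C$. The $\gr_F^p$ of the latter is the hypercohomology of $\widetilde E^p\to\widetilde E^{p-1}\otimes K_C$. For $p\geq t+2$ the invariant part of the direct image of this complex is $E^p\to E^{p-1}(-2)$. Since only $H^1$ is non-zero, Riemann--Roch on $\ell$ gives
\[a_i=(d_{i-1}-r_{i-1})-(d_i+r_i)\qquad(i\geq2).\]
Consider the linear functional $D(f)=\big((x\frac{d}{dx})^2f-\frac14f\big)\big|_{x=1}$. As $a_i=a_{1-i}$, we get
\[D(A)=2\sum_{i\geq2}i(i-1)a_i=2\sum_{i\geq1}(2i\,d_i-2i^2r_i)=4\nu-4m.\]
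On the other hand $D\big((x^{1/2}+x^{-1/2})(\Phi_X-v)\big)=2(S(X)-2m)$. Applying $D$ to \eqref{poly}, we find
\[S(Y)+S(Z)-\tfrac14\big(e(Y)+e(Z)\big)=2S(X)-4\nu.\qedhere\]
\end{proof}

\subsubsection{A residue lemma}
Fix a trivialisation $\Omega$ of $K_Y\otimes L^{t}$. If $s\in H^0(L)$ defines a smooth divisor, Griffiths' comparison of the pole order and Hodge filtrations \cite[Chapter 6]{Vo} gives
\[\sigma(s)=\Res\frac{\Omega}{s^t}\ \in\ F^{t+1}V_\C .\]
This is holomorphic in $s$ and homogeneous of degree $-t$. So $\sigma$ is a morphism from $\of(t)$ to the Hodge bundle $F^{t+1}$ on $|L|\smallsetminus\Delta$. We have no vanishing theorem on $Y$ telling us that $\sigma\neq0$, so we study it near $\Delta$.

Let $b\in\Delta$ be such that $X_b$ has only isolated singularities of type $A$. Near $b$, let $W\subset V$ be spanned by the cycles vanishing at the singular points of $X_b$. It is an orthogonal sum of root spaces of type $A$, so $q$ is negative definite on it. Trivialise $\of(1)$ near $b$ and write
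\[\sigma=\sigma_W+\omega,\qquad\sigma_W\in W_\C,\quad\omega\in W_\C^\perp.\]

\begin{lemma}\label{residue}
In the above situation the following hold.
\begin{enumerate}
\item The local system $W^\perp$ is constant near $b$, and $\omega$ extends holomorphically across $\Delta$.
\item On a general line through $b$, with coordinate $\varepsilon$, the component $\sigma_W$ tends to $0$ and $-q(\sigma_W,\overline{\sigma}_W)\geq c|\varepsilon|$ for some $c>0$ and all small $\varepsilon\ne0$. If $X_b$ is nodal, this holds on every line whose base locus avoids the nodes.
\item If $V$ is of K3 type, then $\omega(b)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A rational homology class orthogonal to $W$ is represented by a cycle outside the Milnor balls. The complements of these balls form a trivial family near $b$. The period of $\sigma$ over such a cycle is the integral of $\Omega/s^t$ over a fixed tube, which is holomorphic in $s$.

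(2) Consider any line $s_b+\varepsilon s'$ with $s'$ non-zero at the singular points of $X_b$. Near a point of type $A_k$ choose coordinates with
\[f:=-s_b/s'=z_0^{k+1}+z_1^2+\dots+z_{2t}^2 .\]
Then $\Omega/(s_b+\varepsilon s')^t=\varphi(z)\,dz/(f-\varepsilon)^t$ with $\varphi(0)\neq0$. For a cycle $\delta$ in the Milnor fibre, differentiating under the integral over a tube gives
\[\int_{\delta(\varepsilon)}\sigma=\frac1{(t-1)!}\Big(\frac d{d\varepsilon}\Big)^{t-1}\int_{\delta(\varepsilon)}\frac{\varphi\,dz}{df}.\]
The weights of the variables add up to $t+\frac1{k+1}$. So the last integral is a convergent Puiseux series starting with $c_\delta\,\varphi(0)\,\varepsilon^{t-1+1/(k+1)}$, where $c_\delta$ is the period of $dz/df$ on $\{f=1\}$. Some $c_\delta$ is non-zero, because $dz/df$ belongs to the monomial basis of the cohomology of the Milnor fibre \cite{AGV}. Differentiating $t-1$ times, we see that the component of $\sigma_W$ at this point has exact order $|\varepsilon|^{1/(k+1)}$. Since $2/(k+1)\leq1$, the claim follows.

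(3) In this case $\sigma\in V^{t+1,t-1}$, so $q(\sigma,\bar\sigma)\geq0$. By (2) we get $q(\omega,\bar\omega)\geq c|\varepsilon|$. If $\omega(b)$ were zero, (1) would give $q(\omega,\bar\omega)=O(|\varepsilon|^2)$, a contradiction.
\end{proof}

The lemma applies to all the singular members of a general net.

\begin{lemma}\label{net}
If $\Pi\subset|L|$ is a general plane, every $X_b$ with $b\in\Pi\cap\Delta$ has only isolated singularities of type $A$.
\end{lemma}
\begin{proof}
The scheme $\Lambda=\{(y,b)\ |\ y\in\mathrm{Sing}\,X_b\}$ is a projective bundle over $Y$, of dimension $\dim|L|-1$. It is irreducible and generically finite over the hypersurface $\Delta$. So its positive dimensional fibres lie over a locus of codimension at least $3$ in $|L|$, which $\Pi$ avoids. Hence the singularities are isolated.

By Bertini's theorem the preimage of $\Pi$ in $\Lambda$ is a smooth curve. In local coordinates $z$ on $Y$ and $u_1,u_2$ on $\Pi$ it is defined by the $2t+2$ equations $s=\partial s/\partial z_i=0$, whose Jacobian matrix therefore has rank $2t+2$. The columns of $u_1,u_2$ contribute at most $2$ to this rank. So the Hessian in the $2t+1$ variables $z$ has corank at most one, and an isolated singularity with this property is of type $A$.
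\end{proof}

\subsection{The criterion}
By Proposition \ref{noether}, Theorem \ref{main} is equivalent to the following statement.

\begin{proposition}
We have $\nu\geq t$, with equality if and only if $V$ is of K3 type.
\end{proposition}
\begin{proof}
By Lemma \ref{residue}(1) and (2), $\sigma$ is not identically zero on $\ell$, and it is bounded in a flat frame near the ramification points of $C$. Hence it extends to a non-zero $\iota$-equivariant map $\pi^*\of(t)\to\widetilde F^{t+1}$. Let $p\geq t+1$ be the largest integer such that its image lies in $\widetilde F^p$. Then $\pi^*\of(t)$ injects in $\widetilde E^p$, and
\[G=\pi^*\of(t)\oplus\bigoplus_{k<p}\widetilde E^k\ \subset\ \widetilde E\]
is invariant under $\theta$ and $\iota$. Its degree is $2t-2\deg F^p$, so $\deg F^p\geq t$. For every $k>t$ the subbundle $\bigoplus_{i<k}\widetilde E^i$ is invariant as well, so $\deg F^k\geq0$. This proves $\nu\geq t$.

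Suppose $\nu=t$. Then $\deg G=0$, and $\deg F^k=0$ for all $k>t$ other than $p$. By \eqref{stable} we have $G=\widetilde E$, so $F^p$ has rank one and $F^{p+1}=0$. If $p>t+1$, the subbundle $\bigoplus_{i\leq t}\widetilde E^i$ would have degree $0$. It is proper, and it is non-zero by Hodge symmetry, which contradicts \eqref{stable}. So $p=t+1$ and $V$ is of K3 type.

Conversely, suppose that $V$ is of K3 type, and let $\Pi$ be a general plane. On $\Pi\smallsetminus\Delta$ the residue $\sigma$ is a section of a line bundle. By Lemmas \ref{net} and \ref{residue}(3), it has no zeros in a neighbourhood of the curve $\Pi\cap\Delta$. If its zero locus were non-empty, it would be a compact curve in $\Pi\cong\PP^2$ disjoint from $\Pi\cap\Delta$, which is impossible. Now take a general $\ell\subset\Pi$. The map $\pi^*\of(t)\to\widetilde F^{t+1}$ has no zeros away from the ramification points, and at these its value is $\omega(b)\neq0$. Hence $F^{t+1}\cong\of(t)$ and $\nu=t$.
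\end{proof}

\section{Case-by-case analysis of the rank}
We now prove Theorem \ref{rank}, so $V$ is of K3 type throughout this section.

\subsection{Any $t$: the general formula}
The Lefschetz theorems and Poincar\'e duality give
\[e(X)=e(Y)-b_{2t}(Y)+b_{2t+1}(Y)+r.\]
Comparing with the equality in Theorem \ref{main} we obtain
\begin{equation}\label{r}
r=24+b_{2t}(Y)-b_{2t+1}(Y)-e(Y)/t .
\end{equation}
In particular $t$ divides $e(Y)$.

\subsection{$t=2,3,4$: a constraint on the ambient variety}
Assume that all the cohomology of $Y$ has level at most one, and write $\chi_p=\chi_p(Y)$. The K3 structure forces a linear relation among these numbers, for every $t$.

\begin{lemma}\label{relation}
We have $\displaystyle\sum_{u=0}^t\Big(u^2-(t-1)u+\frac{(t-1)(t-2)}6\Big)\chi_{t-u}=t$.
\end{lemma}
\begin{proof}
Put $m_i=\sum_{u=0}^tu^i\chi_{t-u}$ for $i=1,2$, and $m_0=\sum_{u=0}^t\chi_{t-u}$. By Serre duality,
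\[e(Y)=2m_0,\qquad S(Y)=2m_2+2m_1+\tfrac12m_0.\]
By the Lefschetz theorem and the assumption on the level, $\chi_p(X)=\chi_p$ for $p\leq t-2$ and $\chi_{t-1}(X)=\chi_{t-1}+1$. Hence $S(X)=2m_2+2$. Now apply \eqref{lw} to $Y$ and to $X$, and eliminate $y_0,y_1$ using the first equation in \eqref{normal}. The result is
\[6(t-1)S(Y)-6t\,S(X)-\tfrac12(t-1)(2t+1)e(Y)+t\,e(X)=0.\]
Substituting the values above and $t\,e(X)=(t-1)e(Y)+24t$ gives
\[m_2-(t-1)m_1+\tfrac16(t-1)(t-2)m_0=t.\qedhere\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{rank}]
Recall that $\chi_0=1$ and $e(Y)=2(\chi_0+\dots+\chi_t)$. We claim that
\[e(Y)=t\,(1+\chi_1+\chi_t)\qquad\text{for } t=2,3,4.\]
For $t=2$ there is nothing to prove. For $t=3$, Lemma \ref{relation} reads $2\chi_2=1+\chi_1+\chi_3$. For $t=4$ it reads $\chi_2+\chi_3=1+\chi_1+\chi_4$. The claim follows in both cases. It remains to substitute in \eqref{r} the values
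\[\chi_1=\rho_Y-h^{1,2},\quad\chi_t=h^{t,t}-h^{t-1,t}-h^{t,t+1},\quad b_{2t}=h^{t,t},\quad b_{2t+1}=2h^{t,t+1}.\qedhere\]
\end{proof}

\section{From K3 structures to IHS manifolds}
In this section $(Y,L)$ is arbitrary and $V$ is of K3 type. We use three results of Andr\'e. His category of motives is semisimple and Tannakian \cite[Th\'eor\`eme 0.4]{An1}. Hodge classes on abelian varieties are motivated \cite[Th\'eor\`eme 0.6.2]{An1}, so the Hodge realisation is fully faithful on abelian motives. The motive $H^2(M)$ of a projective IHS manifold with $b_2>3$ is abelian \cite[Theorem 1.5.1]{An2}.

\subsection{A Kuga--Satake lemma}
The use of big monodromy to control the Kuga--Satake correspondence goes back to Deligne \cite{De1} and Andr\'e \cite{An2}, and was extended by Moonen \cite{Mo} to varieties with $h^{2,0}=1$. Monodromy determines the motive only up to a twist of rank one. Here we identify the twist by specialising to a node.

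\begin{proposition}\label{abelian}
The motive $V$ is abelian.
\end{proposition}
\begin{proof}
Choose a Lefschetz pencil $\ell$ through $X$. It has singular members since $V\neq0$, so \S\ref{setup} applies. By \cite[4.4.1]{De2} the monodromy group is finite or Zariski dense in $\mathrm{O}(V)$. If it were finite, the theorem of the fixed part would make the line $V^{t+1,t-1}$ flat, contradicting irreducibility. So it is infinite and dense. In particular $q$ is indefinite and $\dim V\geq3$, and every subgroup of finite index acts irreducibly on $V_\C$.

Apply the Kuga--Satake construction \cite{De1} to the variation on the compact curve $C$. It gives a connected finite \'etale cover $C'\to C$, an abelian scheme $\mathcal A\to C'$, and an embedding of variations of Hodge structure which on the fibres reads
\[V(t)\hookrightarrow\End H^1(\mathcal A_b,\QQ)\subset H^2(J_b,\QQ)(1),\qquad J=\mathcal A\times_{C'}\mathcal A .\]
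Fix $b\in C'$ lying over $X$ and let $V'$ be the image of $V(t)$. By full faithfulness $V'$ is an abelian motive. The isomorphism $V(t)\cong V'$ is a class
\[\kappa\in V(t)\otimes V'\subset H^{2t+2}(X\times J_b)(t+1),\]
and we must show that it is motivated. By Schur's lemma, $\kappa$ spans the monodromy invariants of $V(t)\otimes V'$.

The base change of $\mathrm{Bl}_ZY\to\ell$ to $C'$ has ordinary double points $\sum z_i^2=u^2$ as its only singularities. Blowing them up gives a smooth projective $\mathcal X\to C'$, with smooth quadrics as exceptional divisors. Put $\mathcal W=\mathcal X\times_{C'}J$, again smooth and projective. By the global invariant cycle theorem, $\QQ\kappa$ is the intersection of $V(t)\otimes V'$ with the image of $H^{2t+2}(\mathcal W)(t+1)$. So it is the realisation of a submotive $N$ of rank one. By semisimplicity $N$ lifts to a submotive of $H^{2t+2}(\mathcal W)(t+1)$, spanned by a lift $\widetilde\kappa$ of $\kappa$.

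Let $Q$ be an exceptional quadric, lying over $c\in C'$. We claim that $\widetilde\kappa$ restricts non-trivially to $Q\times J_c$. In the chart $z=uw$, the family $\mathcal X$ is the product of the affine quadric $\sum w_i^2=1$ with the $u$-line. So the vanishing sphere $\delta$ of a nearby fibre is homologous in $\mathcal X$ to a sphere in $Q$. Moreover $J$ is topologically trivial near $c$. Since $\delta\neq0$ and $\kappa$ defines an injective map, $\widetilde\kappa$ pairs non-trivially with $\delta\times\gamma$ for some $\gamma\in H_2(J_c)$. This proves the claim.

Therefore $N$ embeds in $H^{2t+2}(Q\times J_c)(t+1)$, which is abelian because the motive of a quadric is a sum of Tate motives. The Hodge structure of $N$ is trivial, so $N$ is the trivial motive. Hence $\kappa$ is motivated and $V(t)\cong V'$.
\end{proof}

\subsection{The associated IHS}
\begin{proof}[Proof of Theorem \ref{ihs}]
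Part (1) is Proposition \ref{abelian}. For (2), let $k$ be the rank of $T=(T(X),q)$, so that its signature is $(2,k-2)$. Let $\widetilde\Lambda=U^4\oplus E_8(-1)^2$ be the Mukai lattice. It has signature $(4,20)$, and over each $\QQ_p$ it is a sum of $12$ hyperbolic planes.

A form of rank $k$ and Witt index $i$ embeds in a sum of $k-i$ hyperbolic planes. Anisotropic forms over $\QQ_p$ have rank at most $4$, so $k-i\leq12$ whenever $k\leq21$. For $k=22$ this inequality is our hypothesis. Thus $T$ embeds in $\widetilde\Lambda_\QQ$ at every place, and hence over $\QQ$ by the Hasse--Minkowski theorem.

The complement $T^\perp$ has two positive directions. So for infinitely many $n\geq2$ it contains a primitive $w\in\widetilde\Lambda$ with $w^2=2n-2$. The lattice $w^\perp$ is the K3$^{[n]}$ lattice, and $V^{t+1,t-1}$ defines a point in its period domain. By surjectivity of the period map \cite{Hu}, this is the period of an IHS manifold $M$ of K3$^{[n]}$ type. It is projective by Huybrechts' criterion \cite{Hu}, since $T^\perp\cap w^\perp$ contains a positive class. By construction $T(X)(t-1)\cong T(M)$ as Hodge structures. Both are abelian motives, so this is an isomorphism of motives.
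\end{proof}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, assume that $Y$ is central, that $2\leq t\leq4$ and that equality holds. Then the conclusion of Theorem \ref{ihs}(2) holds in each of the following cases:
\begin{enumerate}
\item $\rho_Y\geq2$;
\item $V$ contains a non-zero Hodge class;
\item the lattice spanned by the vanishing cycles has squarefree discriminant.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems \ref{main} and \ref{rank}, $V$ is of K3 type of rank $23-\rho_Y$. So $T(X)$ has rank at most $21$ in the first two cases. In the third we may assume that $T(X)=V$ has rank $22$. For odd $p$ the lattice has a unimodular $p$-adic summand of rank at least $21$, so its Witt index is at least $10$. The lattice is even and of even rank, so its discriminant is odd or divisible by $4$. Hence it is even and unimodular at $2$, and it splits off $10$ hyperbolic planes there as well.
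\end{proof}

\section*{Appendix A: a false positive}
Let $Y\subset\PP^6$ be a smooth cubic fivefold. Its index is $4$, its Hodge structure $H^5(Y)$ has level one and rank $42$, and all its other cohomology groups have level zero. So $Y$ satisfies the hypotheses of the rule of \cite{FM}, with $t=2$ and $L=\of(2)$. Here $X$ is a complete intersection of type $(2,3)$. The coefficient of $h^4$ in $(1+h)^7/((1+2h)(1+3h))$ is $15$, so $e(X)=90$. On the other hand $e(Y)=-36$, and
\[e(X)=90\ >\ 6=24+\tfrac12e(Y).\]
By Theorem \ref{main}, $X$ is not of K3 type. So the equality of Euler numbers cannot be replaced by the condition on the level of $H^{2t+1}(Y)$.

\end{document}
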